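\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\title[Positive length of restricted projections]{An elementary proof that restricted projections onto lines have positive length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Harris proved that if an analytic set $A\subseteq\mathbb{R}^3$ has $\dim A>1$, then its projections onto a nondegenerate $C^2$ family of lines have positive length outside a set of parameters of dimension at most $(4-\dim A)/3$. This note gives a short, self-contained proof. It uses no decoupling theorem, no wave packets and no decomposition into good and bad parts. Curvature enters only through a count of quadruples of integers.
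\end{abstract}
\maketitle

\section{Introduction}
Fix an interval $I$ and a $C^2$ curve $\gamma:I\to S^2$ such that $\det(\gamma,\gamma',\gamma'')$ has no zeros. The curve determines the family of projections
\[ \rho_\theta(x)=\langle x,\gamma(\theta)\rangle\gamma(\theta),\qquad x\in\mathbb{R}^3,\quad \theta\in I. \]
Write $\dim$ for Hausdorff dimension and $\mathcal{H}^s$ for Hausdorff measure. A conjecture of F\"assler and Orponen \cite{FO} predicted that $\dim\rho_\theta(A)=\min\{\dim A,1\}$ for a.e.~$\theta$ whenever $A$ is analytic. It was proved for circles $\gamma$ by K\"aenm\"aki, Orponen and Venieri \cite{KOV}, and in general by Pramanik, Yang and Zahl \cite{PYZ} and by Gan, Guth and Maldague \cite{GGM}. The corresponding question about length, posed in \cite{KOV}, was settled by Harris \cite{H1}. The three theorems below are his, and the purpose of this note is to prove them more simply.

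\begin{theorem}\label{sets}
Every analytic set $A\subseteq\mathbb{R}^3$ with $\dim A>1$ satisfies
\[ \dim\{\theta\in I:\mathcal{H}^1(\rho_\theta(A))=0\}\le\frac{4-\dim A}{3}. \]
\end{theorem}

This is a consequence of a statement about measures. For a Borel measure $\mu$ on $\mathbb{R}^3$, let $\rho_{\theta\#}\mu$ be its image under $\rho_\theta$, and put $c_\alpha(\mu)=\sup_{x,r}r^{-\alpha}\mu(B(x,r))$. If $\alpha>3$, this is finite only for $\mu=0$.

\begin{theorem}\label{measures}
Let $1<\alpha\le3$. Every Borel measure $\mu$ on $\mathbb{R}^3$ with $c_\alpha(\mu)<\infty$ satisfies
\[ \dim\{\theta\in I:\rho_{\theta\#}\mu\not\ll\mathcal{H}^1\}\le\frac{4-\alpha}{3}. \]
\end{theorem}

To deduce Theorem~\ref{sets}, let $1<\alpha<\dim A$. Frostman's lemma for analytic sets (\cite{Davies} and \cite[Theorem~8.8]{Mattila}) gives a nonzero measure $\mu$ with $c_\alpha(\mu)<\infty$, supported on a compact subset of $A$. If $\mathcal{H}^1(\rho_\theta(A))=0$ then $\rho_{\theta\#}\mu\not\ll\mathcal{H}^1$, so it only remains to let $\alpha\to\dim A$. There is also a version in which one exceptional set serves all subsets of $A$.

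\begin{theorem}\label{ssets}
Let $s>1$, let $A\subseteq\mathbb{R}^3$ be $\mathcal{H}^s$-measurable with $0<\mathcal{H}^s(A)<\infty$, and let $\mu=\mathcal{H}^s|_A$. The set $E=\{\theta\in I:\rho_{\theta\#}\mu\not\ll\mathcal{H}^1\}$ has dimension at most $(4-s)/3$. If $\theta\in I\setminus E$, then $\mathcal{H}^1(\rho_\theta(B))>0$ for every $B\subseteq A$ with $\mathcal{H}^s(B)>0$.
\end{theorem}

The proof in \cite{H1} sorts the wave packets of $\mu$ into good and bad ones. The good ones are handled by refined decoupling for the cone, and the bad ones by a bootstrapping argument which uses refined decoupling again. With a more elaborate form of this method, Harris \cite{H2} later improved the exponent to $(3-\alpha)/2$; that improvement is not reproved here. Jeon and Oh \cite{JO} extended the almost everywhere statement to smooth curves in all dimensions. They avoid refined decoupling, but retain the good and bad wave packets, and rely on decoupling and on an incidence theorem of Gan, Guo and Wang \cite{GGW}.

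The proof below rests on two observations. First, duality reduces the theorem to an $L^p$ estimate for functions with frequencies near a cone, in which $p$ may be as large as desired, and the $p$-th power of the norm may lose a factor $R^{O(1/p)}$ at frequency $R$. Second, an estimate with this much room follows from H\"older's inequality and counting. Apart from basic Fourier analysis and measure theory, nothing is quoted in the proof of Theorem~\ref{measures}.

Several ideas are borrowed. Deducing positive measure from a cone estimate for large $p$ goes back to Wolff's work on unions of circles \cite{Wolff}, and test functions like those in Lemma~\ref{rich} appear in \cite{GGM}. The basic step of Lemma~\ref{main} is modelled on the approach of Linnik \cite{Linnik} and Karatsuba \cite{Karatsuba} to Vinogradov's mean value theorem. Its closest precedent is due to Cook, Hughes, Li, Mudgal, Robert and Yung \cite{CHLMRY}, who turned that approach into a decoupling inequality for the $q$-adic moment curve which becomes sharp as $p\to\infty$. Their iteration lowers $p$, whereas here $p$ stays fixed and two scales are compared, as in \cite{Li}. Treating a thin piece of a cone as a parabola, one scale at a time, is an idea from \cite{PS} and \cite{BD}.

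\section{Proof of Theorem~\ref{measures} and Theorem~\ref{ssets}}

Let $p\ge6$ be an even integer, which will tend to infinity at the end. Let $N\ge2$ be an integer, to be chosen in terms of $p$ in \eqref{chooseN}, and put
\[ \kappa=1+N^{-2},\qquad \ell=1+\log N. \]
The lemmas concern a curve of the form
\begin{equation}\label{normal}
\Gamma(t)=(1,t,h(t)),\qquad h\in C^2(\mathbb{R}),\quad h(0)=h'(0)=0,\quad |h''-2|\le N^{-2},
\end{equation}
with $t\in I_0=[-1/2,1/2)$. Every short arc of $\gamma$ will be reduced to this form. Let $R\ge N^4$, define the integer $n\ge2$ by $N^{2n}\le R<N^{2n+2}$, and for $t\in I_0$ define the tube
\[ \Omega_t=\{r\Gamma(t)+\zeta:\ \kappa^{-1}R\le r\le\kappa R,\ |\zeta|\le1\}. \]

\begin{definition}
Let $\mathcal{D}_i$ be the partition of $I_0$ into $N^i$ half-open intervals of equal length. For a nonempty family $\mathcal{T}\subseteq\mathcal{D}_n$ and $0\le i\le n$, let $\mathcal{T}_i$ consist of the intervals of $\mathcal{D}_i$ that contain a member of $\mathcal{T}$. The \emph{children} of $J\in\mathcal{T}_{i-1}$ are the members of $\mathcal{T}_i$ inside $J$. The family is \emph{uniform} if, for each $1\le i\le n$, all $J\in\mathcal{T}_{i-1}$ have the same number $M_i$ of children. In that case $|\mathcal{T}|=M_1\cdots M_n$.
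\end{definition}

The first lemma is a standard pigeonholing argument (compare \cite{Bourgain}).

\begin{lemma}\label{uniform}
Every nonempty $\mathcal{T}\subseteq\mathcal{D}_n$ has a uniform subfamily with at least $\ell^{-n}|\mathcal{T}|$ members.
\end{lemma}
\begin{proof}
Prune the family for $i=n,n-1,\dots,1$ in turn. At the start of step $i$, all intervals of the current $\mathcal{T}_i$ contain equally many members of the current $\mathcal{T}$. Let $m_k$ be the number of $J\in\mathcal{T}_{i-1}$ with at least $k$ children. Since $\sum_{k=1}^Nm_k=|\mathcal{T}_i|$ and $\sum_{k=1}^N1/k\le\ell$, some $k$ satisfies $km_k\ge|\mathcal{T}_i|/\ell$. Keep exactly $k$ children of each of these $m_k$ intervals, with all their descendants, and discard the rest. This retains a proportion at least $1/\ell$ of the family, and does not change the branching at finer levels.
\end{proof}

The next lemma plays the part of Linnik's lemma. Its implicit constants depend only on $C$.

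\begin{lemma}\label{count}
Let $C\ge1$. Suppose that $Z\subseteq\mathbb{Z}\cap[-N^2,N^2]$ has at most $K$ elements in each block $[kN,(k+1)N)$, $k\in\mathbb{Z}$. Then the number of $(a,b,c,d)\in Z^4$ with
\begin{equation}\label{system}
|a+b-c-d|\le CN,\qquad |a^2+b^2-c^2-d^2|\le CN^2
\end{equation}
is $\lesssim\ell N^2K|Z|$.
\end{lemma}
\begin{proof}
By symmetry it suffices to count solutions with $|c-d|\ge|a-b|$. Fix $a$ and $b$. There are $O(N)$ choices for $c+d$. Once this sum is chosen,
\[ (c-d)^2=2(c^2+d^2)-(c+d)^2 \]
is confined to an interval of length $O(N^2)$. So any two possible values $m>m'$ of $|c-d|$ satisfy $(m-m')(m+m')\lesssim N^2$, which gives both $m-m'\lesssim N$ and $(m-m')|a-b|\lesssim N^2$. As $|a-b|\le2N^2$, this leaves $\lesssim N^2/(N+|a-b|)$ choices for $c-d$. Summing over $b$ block by block, the number of solutions is
\[ \lesssim\sum_{a,b\in Z}\frac{N^3}{N+|a-b|}\lesssim N^2K|Z|\sum_{k=1}^{2N+1}\frac1k\lesssim\ell N^2K|Z|.\qedhere \]
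\end{proof}

The count is now applied at every scale. It is important that the constant $C_p$ below does not depend on $N$.

\begin{lemma}\label{main}
Let $\mathcal{T}\subseteq\mathcal{D}_n$ be uniform. For each $\tau\in\mathcal{T}$, let $F_\tau$ be a Schwartz function on $\mathbb{R}^3$ with $\supp\widehat{F_\tau}\subseteq\bigcup_{t\in\tau}\Omega_t$. Then the average $F=|\mathcal{T}|^{-1}\sum_{\tau\in\mathcal{T}}F_\tau$ satisfies
\[ \|F\|_p^{p+4}\le N^3(C_p\ell)^n\,R\,|\mathcal{T}|^{-5}\max_{\tau\in\mathcal{T}}\|F_\tau\|_p^{p+4}, \]
where $C_p\ge1$ depends only on $p$.
\end{lemma}
\begin{proof}
For $J\in\mathcal{T}_i$, let $F_J$ be the average of the $F_\tau$ with $\tau\subseteq J$, and put $X_i=\max_{J\in\mathcal{T}_i}\|F_J\|_p$. By uniformity, $F_J$ is the average of $F_{J'}$ over the children $J'$ of $J$. Hence
\begin{equation}\label{monotone}
\|F\|_p=X_0\le X_1\le\dots\le X_n=\max_\tau\|F_\tau\|_p,
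\end{equation}
and it may be assumed that $X_0>0$. The main claim is that
\begin{equation}\label{step}
X_i^p\le\frac{C_p\ell N^2}{M_{i+1}^3M_{i+2}^2}\,X_{i+1}^{p-4}X_{i+2}^4,\qquad 0\le i\le n-2.
\end{equation}

Fix $J\in\mathcal{T}_i$. By convexity, $|F_J|^{p-4}$ is at most the average of $|F_{J'}|^{p-4}$ over the children of $J$. So some child $J'$ satisfies
\begin{equation}\label{jensen}
\int|F_J|^p\le\int|F_J|^4|F_{J'}|^{p-4}.
\end{equation}
Let $t_0$ be the left endpoint of $J'$, and let $\delta=N^{-i-2}$, so that $R\delta^2\ge1$. The grandchildren of $J$ are the intervals $t_0+\delta[a,a+1)$, where $a$ runs over a set $Z$ as in Lemma~\ref{count}, with
\[ |Z|=M_{i+1}M_{i+2},\qquad K=M_{i+2}. \]
Write $F_a$ for the function attached to the grandchild with index $a$. Then $F_J=|Z|^{-1}\sum_{a\in Z}F_a$, and the right-hand side of \eqref{jensen} equals
\begin{equation}\label{expand}
|Z|^{-4}\sum_{a,b,c,d\in Z}\int F_aF_b\overline{F_cF_d}\,|F_{J'}|^{p-4}.
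\end{equation}

To see which terms survive, consider the linear forms
\[ P(\xi)=\frac{\xi_2-t_0\xi_1}{R\delta},\qquad
Q(\xi)=\frac{\xi_3-h(t_0)\xi_1-h'(t_0)(\xi_2-t_0\xi_1)}{R\delta^2}. \]
Let $t=t_0+\delta y\in J$, so that $|y|\le N^2$, and let $\xi=r\Gamma(t)+\zeta\in\Omega_t$. Since $|r/R-1|\le N^{-2}$, Taylor's theorem and \eqref{normal} give
\begin{align*}
P(\xi)&=\frac rR\,y+O(1)=y+O(1),\\
Q(\xi)&=\frac rR\cdot\frac{h(t)-h(t_0)-h'(t_0)(t-t_0)}{\delta^2}+O(1)=y^2+O(N^2),
\end{align*}
with absolute constants. Therefore $P=a+O(1)$ and $Q=a^2+O(N^2)$ on $\supp\widehat{F_a}$. On $\supp\widehat{F_{J'}}$, where $0\le y<N$, the same formulas give $P=O(N)$ and $Q=O(N^2)$. As $p$ is even, $|F_{J'}|^{p-4}$ is a product of $p-4$ factors equal to $F_{J'}$ or $\overline{F_{J'}}$, so $P=O(pN)$ and $Q=O(pN^2)$ on its Fourier support.

An integral in \eqref{expand} vanishes unless the origin lies in the Fourier support of its integrand, and this forces \eqref{system} with $C=O(p)$. By Lemma~\ref{count}, at most $C_p\ell N^2M_{i+1}M_{i+2}^2$ of the integrals are nonzero. By H\"older's inequality, each has modulus at most $X_{i+2}^4X_{i+1}^{p-4}$. This proves \eqref{step}.

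Divide \eqref{step} by $X_{i+1}^{p-4}X_{i+2}^4$ and multiply over $0\le i\le n-2$. The product telescopes to
\[ \left(\frac{X_0}{X_{n-1}}\right)^{p-4}\left(\frac{X_0X_1}{X_{n-1}X_n}\right)^4\le(C_p\ell N^2)^{n-1}\,\frac{M_1^2M_n^3}{|\mathcal{T}|^5}. \]
The left-hand side is at least $(X_0/X_n)^{p+4}$, by \eqref{monotone}. Since $M_1,M_n\le N$ and $N^{2n}\le R$, the lemma follows.
\end{proof}

From now on, fix $N=N(p)$ so large that
\begin{equation}\label{chooseN}
C_p\ell^6\le N^{4/p},\qquad\text{and hence}\qquad(C_p\ell^6)^n\le R^{2/p}.
\end{equation}
Let $\psi$ be a Schwartz function on $\mathbb{R}$ such that $\widehat\psi$ is real, is supported in $[\kappa^{-1},\kappa]$, and satisfies $\sum_{j\in\mathbb{Z}}\widehat\psi(\kappa^{-j}r)=1$ for $r>0$. Put $\psi_R(u)=R\psi(Ru)$.

Let $1<\alpha\le3$, and let $\mu$ be compactly supported with $c_\alpha(\mu)<\infty$. Denote by $\mu_t$ the image of $\mu$ under $x\mapsto\langle x,\Gamma(t)\rangle$, and define
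\[ E_R=\left\{t\in I_0:\|\mu_t*\psi_R\|_{L^1(\mathbb{R})}>R^{-1/p^2}\right\},\qquad\beta=\frac{4-\alpha}{3}+\frac4p. \]
Implicit constants may now depend on $p$, $N$, $\psi$, $\alpha$ and $\mu$, but not on $R$.

\begin{lemma}\label{rich}
Let $\Theta\subseteq E_R$ be $R^{-1}$-separated, and let $M$ and $H$ be positive integers. If $M$ intervals of $\mathcal{D}_n$ each contain at least $H$ points of $\Theta$, then
\[ M^5H\lesssim R^{3\beta}. \]
\end{lemma}
\begin{proof}
For $t\in\Theta$, choose a compactly supported measurable function $b_t$ with $|b_t|\le1$ and $\int b_t\,\overline{\mu_t*\psi_R}>R^{-1/p^2}$. The Schwartz function $g_t=b_t*\psi_R$ is bounded by $\|\psi\|_1$ and has Fourier support in $[\kappa^{-1}R,\kappa R]$. Since $\overline{\psi(-u)}=\psi(u)$, Fubini's theorem gives
\begin{equation}\label{dual}
\int g_t(\langle x,\Gamma(t)\rangle)\,d\mu(x)=\int b_t\,\overline{\mu_t*\psi_R}>R^{-1/p^2}.
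\end{equation}
Fix a Schwartz function $\phi$ on $\mathbb{R}^3$ with $|\phi|\ge1$ on $\supp\mu$ and $\supp\widehat\phi\subseteq B(0,1)$, and let
\[ f_t(x)=\phi(x)\,g_t(\langle x,\Gamma(t)\rangle). \]
Then $\|f_t\|_2+\|f_t\|_\infty\lesssim1$, and $\widehat{f_t}(\xi)=\int\widehat{g_t}(r)\widehat\phi(\xi-r\Gamma(t))\,dr$ is supported in $\Omega_t$. Every $\xi\in\Omega_t$ satisfies $\xi_2/\xi_1=t+O(R^{-1})$, so the tubes $\Omega_t$ with $t\in\Theta$ have bounded overlap.

By Lemma~\ref{uniform}, the $M$ given intervals include a uniform family $\mathcal{T}$ with $|\mathcal{T}|\ge\ell^{-n}M$. For $\tau\in\mathcal{T}$, let $F_\tau$ be the average of $f_t$ over $H$ points of $\Theta\cap\tau$. Then $\|F_\tau\|_\infty\lesssim1$, and $\|F_\tau\|_2^2\lesssim H^{-1}$ by Plancherel's theorem and bounded overlap. Thus $\|F_\tau\|_p^p\lesssim H^{-1}$, and so also $\|F_\tau\|_p^{p+4}\lesssim H^{-1}$. By Lemma~\ref{main} and \eqref{chooseN}, the average $F$ of the $F_\tau$ satisfies
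\begin{equation}\label{upper}
\|F\|_p^{p+4}\lesssim R^{1+2/p}M^{-5}H^{-1}.
\end{equation}

For a lower bound, note that $\supp\widehat F\subseteq B(0,4R)$. Hence $F=F*\chi_R$, where $\chi_R(x)=R^3\chi(Rx)$ and $\chi$ is a fixed even Schwartz function with $\widehat\chi=1$ on $B(0,4)$. The function $w=\mu*|\chi_R|$ satisfies $\|w\|_1\lesssim1$ and
\[ w(x)\lesssim R^3\sum_{k\ge0}2^{-4k}\mu(B(x,2^k/R))\lesssim R^{3-\alpha}, \]
so $\|w\|_{p/(p-1)}\lesssim R^{(3-\alpha)/p}$. Averaging \eqref{dual} over the chosen points $t$, and using $|\phi|\ge1$ on $\supp\mu$, gives
\[ R^{-1/p^2}\le\int|F|\,d\mu\le\int|F|\,w\,dx\lesssim R^{(3-\alpha)/p}\|F\|_p. \]
Raise this to the power $p+4$ and apply \eqref{upper}. Since $(p+4)/p^2\le2/p$ and $(3-\alpha)(p+4)/p\le3-\alpha+8/p$, the result is $M^5H\lesssim R^{4-\alpha+12/p}=R^{3\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{measures}]
The first step is to show, in the setting of Lemma~\ref{rich}, that
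\begin{equation}\label{model}
\dim\{t\in I_0:\mu_t\not\ll\mathcal{H}^1\}\le\beta.
\end{equation}
Let $\Theta$ be a maximal $R^{-1}$-separated subset of $E_R$. List the intervals of $\mathcal{D}_n$ so that the numbers $H_1\ge H_2\ge\cdots$ of points of $\Theta$ in them decrease. Lemma~\ref{rich} gives $H_m\lesssim R^{3\beta}m^{-5}$, and therefore
\[ \sum_{m>R^{\beta/2}}H_m\lesssim R^{\beta}. \]
Take the $R^{-1}$-neighbourhoods of the intervals with $m\le R^{\beta/2}$, and of the remaining points of $\Theta$. This covers $E_R$ by at most $R^{\beta/2}$ intervals of length $\lesssim R^{-1/2}$, together with $\lesssim R^\beta$ intervals of length $2R^{-1}$. So for $\sigma>\beta$, the Hausdorff content of $E_R$ satisfies
\[ \mathcal{H}^\sigma_\infty(E_R)\lesssim R^{(\beta-\sigma)/2}+R^{\beta-\sigma}. \]
These bounds are summable over $R=\kappa^j\ge N^4$. Hence $E^*=\limsup_{j\to\infty}E_{\kappa^j}$ has $\mathcal{H}^\sigma_\infty(E^*)=0$ for every $\sigma>\beta$, and $\dim E^*\le\beta$.

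If $t\in I_0\setminus E^*$, then $G=\sum_{j\ge0}\mu_t*\psi_{\kappa^j}$ converges absolutely in $L^1(\mathbb{R})$. Its Fourier transform equals $\widehat{\mu_t}$ on $[1,\infty)$ and vanishes on $(-\infty,0]$. As $\mu_t$ is real, the finite signed measure $\mu_t-(G+\overline G)\,du$ has Fourier support in $[-1,1]$. It thus equals its convolution with a suitable Schwartz function, and so it has an integrable density. Therefore $\mu_t\ll\mathcal{H}^1$, which proves \eqref{model}.

Now let $\gamma$ and $\mu$ be as in the theorem. Since $\mu$ is a countable sum of restrictions to bounded sets, and Hausdorff dimension is countably stable, $\mu$ may be taken to have compact support. Fix $p$, with $N=N(p)$ as above, and fix $\theta_0\in I$. Let $L$ be the invertible linear map sending $\gamma(\theta_0),\gamma'(\theta_0),\gamma''(\theta_0)$ to $e_1,e_2,2e_3$, and write $L\gamma=(v_1,v_2,v_3)$. Then
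\[ L\gamma(\theta_0+u)=(1,u,u^2)+o(u^2). \]
So $t=v_2/v_1$ is a $C^2$ coordinate near $\theta_0$, and $v_3/v_1=h(t)$ for a $C^2$ function $h$ with $h(0)=h'(0)=0$ and $h''(0)=2$. On a small enough compact interval $U$, which is a neighbourhood of $\theta_0$ in $I$, the map $\theta\mapsto t$ is bi-Lipschitz into $I_0$ and $|h''-2|\le N^{-2}$. Extending $h''$ by constants beyond $t(U)$ produces a curve $\Gamma$ as in \eqref{normal}, with
\[ \langle x,\gamma(\theta)\rangle=v_1(\theta)\,\langle L^{-T}x,\Gamma(t(\theta))\rangle,\qquad v_1(\theta)\ne0,\qquad\theta\in U. \]
The image $\nu$ of $\mu$ under $L^{-T}$ has compact support and $c_\alpha(\nu)<\infty$. For $\theta\in U$, the measure $\rho_{\theta\#}\mu$ is absolutely continuous exactly when $\nu_{t(\theta)}$ is. By \eqref{model} applied to $\nu$, the exceptional parameters in $U$ form a set of dimension at most $\beta$. Countably many such $U$ cover $I$, so
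\[ \dim\{\theta\in I:\rho_{\theta\#}\mu\not\ll\mathcal{H}^1\}\le\frac{4-\alpha}{3}+\frac4p. \]
Letting $p\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ssets}]
This deduction is essentially the one in \cite{H1}. The upper density theorem \cite[Theorem~6.2]{Mattila} states that $\limsup_{r\to0}r^{-s}\mu(B(x,r))\le2^s$ for $\mu$-a.e.~$x$. Since $\mu$ is finite, the Borel sets
\[ A_k=\{x:\mu(B(x,r))\le kr^s\text{ for all }r>0\},\qquad k=1,2,\dots, \]
cover $\mu$-almost all of $\mathbb{R}^3$. Hence $E$ lies in the union of the exceptional sets of the measures $\mu|_{A_k}$. These satisfy $c_s(\mu|_{A_k})\le2^sk$, so Theorem~\ref{measures} gives $\dim E\le(4-s)/3$.

Finally, let $\theta\in I\setminus E$ and $B\subseteq A$. If $\mathcal{H}^1(\rho_\theta(B))=0$, then $\rho_\theta(B)$ lies in a Borel set $Y$ of zero length, and $\mathcal{H}^s(B)\le\mu(\rho_\theta^{-1}(Y))=0$.
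\end{proof}

\end{document}
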